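\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}

\begin{document}

\title{Compact pentaquark structures from a good-diquark mass formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a mass formula for all 43 compact $S$-wave $qqqc\bar c$ isospin
multiplets with hidden colour. Every coefficient is a combination of ordinary
baryon and meson masses. Ground-state baryons carry no information on the force
between two light quarks in a colour sextet. In place of the usual
one-gluon-exchange value, we assume that the light-quark spin force acts only
in the scalar antitriplet (``good'') diquark. This gives a G\"ursey--Radicati
formula for the light quarks, to which the charm spins are coupled exactly.
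The states $P_c(4312)$, $P_c(4440)$, $P_c(4457)$, $P_{cs}(4338)$ and
$P_{cs}(4459)$ are matched by levels at 4316, 4441, 4465, 4363 and 4468~MeV.
Compared with the parameter-free chromomagnetic calculation, the
root-mean-square deviation falls from 26 to 5~MeV for the first three states,
and from 30 to 12~MeV for all five. We predict the remaining levels and give
relative partial widths. We also prove two results that hold for any force
among the light quarks: a mass sum rule, and the existence of a $J=1/2$ state
at least 35~MeV below the lightest isospin-$1/2$ state with $J=3/2$.
\end{abstract}

\maketitle

\section{Introduction}

The LHCb collaboration first reported hidden-charm pentaquarks in 2015
\cite{LHCb15}. A larger sample of $\Lambda_b^0\to J/\psi pK^-$ decays later
revealed three narrow peaks, $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$
\cite{LHCb19}. That analysis was not sensitive to the broad $P_c(4380)$ of the
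first one. In the $J/\psi\Lambda$ spectrum, LHCb found evidence for
$P_{cs}(4459)$ \cite{LHCb21} and observed $P_{cs}(4338)$, for which
$J^P=\frac12^-$ is preferred \cite{LHCb23}. There is also evidence for a
$P_c(4337)$ \cite{LHCb22}.

These structures have been described as meson--baryon molecules
\cite{Wu10,Liu19,Liang26}, as Born--Oppenheimer bound states
\cite{Brambilla25,Alasiri26}, as diquark clusters
\cite{Maiani15,Ali19,Mohan26}, and as compact states with fully antisymmetrised
light quarks \cite{Yuan12,SG,Takeuchi17,Wu17,Weng19,Cheng19,Li23}.

Santopinto and Giachino \cite{SG} asked whether a formula fixed on ordinary
hadrons could give the pentaquark masses with no further input. Their
G\"ursey--Radicati (GR) formula \cite{GR} produced a $J=\frac32$ octet with
$N$-, $\Lambda$-, $\Sigma$- and $\Xi$-like members at 4404, 4545, 4609 and
4719~MeV, and it was refitted in Ref.~\cite{Holma20}. That formula cannot
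describe the present data. Its isospin-$\frac12$ levels with
$J=\frac12,\frac32,\frac52$ lie at 4333, 4404 and 4522~MeV, whereas two of the
observed peaks are only 17~MeV apart.

The most accurate calculation known to us that treats both the strange and the
nonstrange antisymmetrised states without pentaquark input is the extended
chromomagnetic model of Weng \emph{et al.}\ \cite{Weng19}. It overshoots the
five masses by 6 to 48~MeV. Other chromomagnetic studies set the mass scale with
a chosen threshold or with $P_c(4312)$ itself \cite{Cheng19,Li23}.

In this paper we show that most of this discrepancy disappears when one changes
the interaction in a single two-quark channel, which does not occur in baryons.
The change follows from a simple hypothesis and introduces no adjustable
number. We derive the resulting formula, solve it in every flavour sector, and
compute the decay amplitudes from the same Hamiltonian.

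\section{Classification of the hidden-colour states}
\label{sec:class}

As in Ref.~\cite{SG}, all five constituents are in an $S$ wave, so the parity
is negative. We label the light quarks $1,2,3$ and the charm quark $4$, and we
write $n$ for $u$ or $d$.

Let $|i\rangle$ be the colour state in which quark $i$ forms a singlet with the
antiquark and the other three quarks form a singlet baryon. These four vectors
span the three-dimensional space of colour singlets. Their phases can be chosen
so that $\sum_i|i\rangle=0$ and $\langle i|j\rangle=-\frac13$ for $i\neq j$.
The only vector symmetric in the colours of $i$ and $j$ is
$|i\rangle-|j\rangle$. With $F=\lambda/2$, the product $F_i\cdot F_j$ equals
$-\frac23$ in a $\bar3$ and $\frac13$ in a $6$, while $F_i\cdot F_{\bar c}$
equals $-\frac43$ in a singlet and $\frac16$ in an octet. Hence
\begin{equation}
w_{ij}\equiv-\tfrac32F_i\cdot F_j
=1-\tfrac9{16}\big(|i\rangle-|j\rangle\big)\big(\langle i|-\langle j|\big),
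\qquad
w_{i\bar c}\equiv-\tfrac34F_i\cdot F_{\bar c}
=\tfrac98|i\rangle\langle i|-\tfrac18 .
\label{w}
\end{equation}
These weights are normalised to one in ordinary hadrons.

The vector $|4\rangle$ describes a charmonium and a light baryon with no colour
force between them. We treat it as a decay channel. The compact states lie in
the orthogonal plane, where $qqq$ and $c\bar c$ are both colour octets
\cite{Takeuchi17,Wu17}. For $i=1,2,3$ we write
\begin{equation}
|i\rangle=\tfrac{2\sqrt2}{3}|u_i\rangle-\tfrac13|4\rangle ,
\qquad U_i=|u_i\rangle\langle u_i| .
\label{u}
\end{equation}
The $u_i$ are unit vectors at $120^\circ$ in that plane, so
$U_1+U_2+U_3=\frac32$. Projecting Eq.~(\ref{w}) on the plane gives, for
$\{i,j,k\}=\{1,2,3\}$,
\begin{equation}
w_{jk}=\tfrac32U_i-\tfrac12,\qquad
w_{ic}=1-\tfrac12U_i,\qquad
w_{i\bar c}=U_i-\tfrac18,\qquad
w_{c\bar c}=-\tfrac18 .
\label{wp}
\end{equation}

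We call the three light quarks the core, and denote its spin by
$\bK=\bs_1+\bs_2+\bs_3$. The Pauli principle places the core in the 70-plet of
$SU_{sf}(6)$, with wave function
\begin{equation}
\tfrac1{\sqrt2}\,(c_\rho\,\phi_\lambda-c_\lambda\,\phi_\rho),
\qquad c_\rho=u_3 .
\label{core}
\end{equation}
Here $c$ and $\phi$ are the colour and spin--flavour functions. The labels
$\rho$ and $\lambda$ mean odd and even under $1\leftrightarrow2$. The four
cores are listed in Table~\ref{tab:cores}.

\begin{table}[h]
\caption{The cores, labelled by $2K+1$ and by the flavour multiplet. The spin
and flavour functions are $\chi$ and $f$. The last three columns give the mean
number of light pairs with the stated colour and spin, which is three times the
probability for the pair $(12)$.}
\label{tab:cores}
\begin{ruledtabular}
\begin{tabular}{cccccc}
core & $\phi_\lambda$ & $\phi_\rho$ & $(\bar3,0)$ & $(6,0)$ & $(6,1)$\\ \hline
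${}^48$ & $\chi_Sf_\lambda$ & $\chi_Sf_\rho$ & 0 & 0 & $3/2$\\
${}^28$ & $(\chi_\rho f_\rho-\chi_\lambda f_\lambda)/\sqrt2$
 & $(\chi_\rho f_\lambda+\chi_\lambda f_\rho)/\sqrt2$ & $3/4$ & $3/4$ & $3/4$\\
${}^210$ & $\chi_\lambda f_S$ & $\chi_\rho f_S$ & 0 & $3/2$ & 0\\
${}^21$ & $\chi_\rho f_A$ & $-\chi_\lambda f_A$ & $3/2$ & 0 & $3/2$
\end{tabular}
\end{ruledtabular}
\end{table}

Coupling the core to the $c\bar c$ spin $S=0,1$ gives seven flavour octets,
three decuplets and three singlets. These contain $7\times4+3\times4+3=43$
isospin multiplets.

By Eq.~(\ref{wp}), the charm spins couple to the core only through $\bK$ and
the flavour-singlet vector
\begin{equation}
\bW=\sum_{i=1}^3(2U_i-1)\,\bs_i .
\end{equation}
Permutation symmetry and Eq.~(\ref{core}) give its matrix elements as
$\frac32\big(\langle\phi_\lambda|\bs_3|\phi'_\lambda\rangle
-\langle\phi_\rho|\bs_3|\phi'_\rho\rangle\big)$.
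Within $\chi_\rho$, $\chi_\lambda$ and $\chi_S$, the spin $\bs_3$ acts as
$\bK$, $-\bK/3$ and $\bK/3$, respectively. Its only off-diagonal element is
$\langle\chi_\lambda|s_{3z}|\chi_S\rangle=-\sqrt2/3$, at $K_z=\pm\frac12$.
It follows that $\bW$ vanishes within ${}^28$ and within ${}^48$, and that
\begin{equation}
\bW=2\bK\ \text{ on }{}^21,\qquad
\bW=-2\bK\ \text{ on }{}^210,\qquad
\langle{}^48,\pm\tfrac12|W_z|{}^28,\pm\tfrac12\rangle=1 .
\label{W}
\end{equation}

\section{The good-diquark extension of the G\"ursey--Radicati formula}
\label{sec:formula}

We make three assumptions. The first is that the mass is a sum of pair
energies, with the same coefficients in pentaquarks as in ordinary hadrons
\cite{SG,Weng19}. Quark masses need no separate term, because
$\sum_im_i=-\frac34\sum_{i<j}(m_i+m_j)F_i\cdot F_j$ on colour singlets
\cite{Weng19}. The second is that the charm quark and antiquark interact
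through colour exchange, with hyperfine couplings independent of the light
flavour. Then
\begin{equation}
H=\sum_{j<k\le3}h_{jk}
+\sum_{i=1}^3w_{ic}\big(e_i+\tfrac23\delta_B\,\bs_i\cdot\bs_c\big)
+\sum_{i=1}^3w_{i\bar c}\big(\mu_i+\delta_D\,\bs_i\cdot\bs_{\bar c}\big)
+w_{c\bar c}\big(\mu_\psi+\delta_\psi\,\bs_c\cdot\bs_{\bar c}\big).
\label{H}
\end{equation}

An $S$-wave pair of light quarks has four colour--spin channels, and in each
the Pauli principle fixes the flavour symmetry. The most general pair energy
that conserves colour, spin, isospin and strangeness is therefore
\begin{equation}
h_{jk}=a\,w_{jk}-g\,\Pi_{\bar3,0}+\xi_0\,\Pi_{6,0}+\xi_1\,\Pi_{6,1},
\label{pair}
\end{equation}
where the $\Pi$ are projectors and the coefficients depend on the flavours of
the pair. Every pair in a baryon is an antitriplet. Baryon masses thus
determine $a$ and $g$, but say nothing about $\xi_0$ and $\xi_1$. The
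chromomagnetic model takes the whole of $h_{jk}$ to be $w_{jk}$ times a spin
operator, which means $\xi_0=g/2$ and $\xi_1=0$.

Our third assumption is instead
\begin{equation}
\xi_0=\xi_1=0 .
\label{hyp}
\end{equation}
In words, a good diquark gains the energy $g$, and every other light pair feels
only the spin-independent colour force. The special role of the good diquark
was emphasised by Jaffe and Wilczek \cite{JW03,Jaffe05}. Among the antitriplet
channels studied on the lattice, it is the only one that shows an attractive
spatial correlation \cite{Francis22}. This motivates Eq.~(\ref{hyp}) but does
not prove it. We do not treat the diquark as a constituent: the projector acts
on all three pairs of an antisymmetrised core.

In terms of the spin and flavour transpositions,
$\Pi_{\bar3,0}=\frac14(1-X^s)(1-X^f)$. Summed over the three pairs,
$\sum X^s=K(K+1)-\frac34$ and $\sum X^f=C_2(SU_f(3))-3$, while
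$\sum X^sX^f=0$ in the 70-plet. In the flavour-symmetric limit, the part of $H$
that does not involve the charm spins is therefore the GR formula
\begin{equation}
M_{\rm core}=M_n+\frac g4\Big[K(K+1)+C_2(SU_f(3))-\frac{27}4\Big].
\label{GRnew}
\end{equation}
The constant follows from Eq.~(\ref{wp}). For three quarks of type $p=n$ or
$s$ it is
\begin{equation}
M_p=\tfrac34a_{pp}+\tfrac94e_p+\tfrac98\mu_p-\tfrac18\mu_\psi .
\label{Mp}
\end{equation}
Unlike the formula of Ref.~\cite{SG}, Eq.~(\ref{GRnew}) contains the spin of
the core rather than the total spin, and one coefficient multiplies both
Casimir operators.

Table~\ref{tab:par} gives the coefficients. They follow from applying the same
pair energies to ordinary hadrons, where all weights equal one. In particular,
\begin{equation}
M_n=\tfrac98\big(\langle\Sigma_c\rangle+\langle D\rangle\big)
-\tfrac18\big(\Delta+\langle\psi\rangle\big)=4491.0~\text{MeV},
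\qquad M_s=4830.3~\text{MeV}.
\end{equation}
The mass of the broad $\Delta$ enters $M_n$ only with weight $1/8$.

\begin{table}[h]
\caption{The coefficients in MeV. Particle symbols stand for masses, and
brackets for $(2J+1)$-weighted averages over a hyperfine doublet. The
isospin-averaged inputs \cite{PDG} are $\Delta=1232$, $\Sigma^*=1384.6$,
$\Omega=1672.5$, $\Lambda_c=2286.5$, $\Sigma_c=2453.5$, $\Sigma_c^*=2518.1$,
$\Xi_c=2469.1$, $\Xi_c'=2578.5$, $\Xi_c^*=2645.6$, $D=1867.3$, $D^*=2008.6$,
$D_s=1968.4$, $D_s^*=2112.2$, $\eta_c=2984.1$ and $J/\psi=3096.9$.}
\label{tab:par}
\begin{ruledtabular}
\begin{tabular}{lrlr}
$a_{nn}=\Delta/3$ & 410.67 & $\mu_n=\langle D\rangle$ & 1973.28\\
$a_{ns}=(\Sigma^*-a_{nn})/2$ & 486.97 & $\mu_s=\langle D_s\rangle$ & 2076.25\\
$a_{ss}=\Omega/3$ & 557.50 & $\mu_\psi=\langle\psi\rangle$ & 3068.70\\
$e_n=(\langle\Sigma_c\rangle-a_{nn})/2$ & 1042.95
 & $\delta_B=\Sigma_c^*-\Sigma_c$ & 64.6\\
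$e_s=\langle\Xi_c'\rangle-a_{ns}-e_n$ & 1093.32 & $\delta_D=D^*-D$ & 141.3\\
$g_{nn}=\langle\Sigma_c\rangle-\Lambda_c$ & 210.07
 & $\delta_\psi=J/\psi-\eta_c$ & 112.8\\
$g_{ns}=\langle\Xi_c'\rangle-\Xi_c$ & 154.13 & &
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:test} tests the coefficients on baryons that were not used to
fix them. The deviations reach 20--40~MeV in the light octet, and we take this
as the uncertainty of the method. The flavour dependence neglected in the
hyperfine couplings is much smaller: $\Xi_c^*-\Xi_c'$ and $D_s^*-D_s$ exceed
$\delta_B$ and $\delta_D$ by 2.5~MeV.

\begin{table}[h]
\caption{Masses in MeV of baryons not used as input.}
\label{tab:test}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $\Omega_c$ & $\Omega_c^*$ & $\Xi^*$ & $N$ & $\Lambda$ & $\Sigma$ & $\Xi$\\ \hline
calculated & 2701 & 2766 & 1531 & 917 & 1097 & 1153 & 1300\\
measured   & 2695 & 2766 & 1533 & 939 & 1116 & 1193 & 1318
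\end{tabular}
\end{ruledtabular}
\end{table}

\section{Application to the pentaquark spectrum}

\subsection{Flavour breaking}

Let quarks 1 and 2 be of type $p$ and quark 3 of type $q$. Put
$a'=a_{pq}-a_{pp}$, $e'=e_q-e_p$ and $\mu'=\mu_q-\mu_p$. By Eq.~(\ref{wp}), the
terms of $H$ that contain $a$, $e$ and $\mu$ add up to $E_0(1-U_3)+E_1U_3$,
with
\begin{equation}
E_0=M_p+\tfrac54a'+e'-\tfrac18\mu',\qquad
E_1=M_p-\tfrac14a'+\tfrac12e'+\tfrac78\mu' .
\end{equation}

In the $\Sigma$ and $\Xi$ sectors the allowed colour--spin states are
$c_\rho\chi_S$, $c_\rho\chi_\lambda$ and $c_\lambda\chi_\rho$. The first is the
${}^48$. The ${}^28$ and ${}^210$ are the two equal-weight combinations of the
others. Only $ns$ pairs can be good diquarks here, so the diquark term is
$-g_{ns}\sum\Pi_{\bar3,0}$, which is read from Table~\ref{tab:cores}.

In the $\Lambda$ sector the states are $c_\lambda\chi_S$, which is the
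${}^48$, together with $c_\rho\chi_\rho$ and $c_\lambda\chi_\lambda$, whose
equal-weight combinations are the ${}^28$ and ${}^21$. In $c_\rho\chi_\rho$ the
$nn$ pair is a good diquark. Its extra binding is included by replacing $E_1$
with $\tilde E_1=E_1-g_{nn}+g_{ns}$.

Let $m_4$, $m_2$ and $m'$ be the diagonal elements for the ${}^48$, the
${}^28$, and the decuplet or singlet. Let $t$ be the element that mixes the
last two; its sign is a phase convention. We obtain
\begin{align}
\Sigma,\Xi:\quad & m_4=E_1, & m_2&=\tfrac12(E_0+E_1)-\tfrac34g_{ns}, &
m'&=m_2+\tfrac34g_{ns}, & t&=\tfrac12|E_0-E_1|,\\
\Lambda:\quad & m_4=E_0, & m_2&=\tfrac12(E_0+\tilde E_1)-\tfrac34g_{ns}, &
m'&=m_2-\tfrac34g_{ns}, & t&=\tfrac12|E_0-\tilde E_1| .
\end{align}
In the $N$ sector, $m_4=M_n$ and $m_2=M_n-\frac34g_{nn}$. In the $\Delta$ and
$\Omega$ sectors, $m'=M_n$ and $m'=M_s$.

\subsection{Coupling of the charm spins}

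With $\bS=\bs_c+\bs_{\bar c}$ and $\bR=\bs_{\bar c}-\bs_c$, the rest of
Eq.~(\ref{H}) is
\begin{equation}
H_{\rm hf}=\bK\cdot(\alpha\bS+\beta\bR)+\bW\cdot(\gamma\bS+\kappa\bR)
-h\,\bs_c\cdot\bs_{\bar c},
\label{hf}
\end{equation}
where, in MeV,
\begin{equation}
\alpha,\beta=\tfrac3{16}\delta_D\pm\tfrac14\delta_B=42.64,\ 10.34;\qquad
\kappa,\gamma=\tfrac14\delta_D\pm\tfrac1{12}\delta_B=40.71,\ 29.94;\qquad
h=\tfrac18\delta_\psi=14.10 .
\end{equation}

We use the basis $|K,S;J\rangle$ with Condon--Shortley phases, and define the
triplet by $|S{=}1,q\rangle=R_q|S{=}0\rangle$. The operator $\bK\cdot\bS$ is
diagonal. For any core vector $\mathbf O$, comparing the $q=0$ components gives
\begin{equation}
\langle K',1;K|\mathbf O\cdot\bR|K,0;K\rangle
=\frac{\langle K'm|O_z|Km\rangle}{\langle K'm;10|Km\rangle}.
\label{rec}
\end{equation}
For $\mathbf O=\bK$ this is $\sqrt{K(K+1)}$. For $\mathbf O=\bW$ between the
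two octet cores, it is $-\sqrt3$ when $K=\frac12$ and $\sqrt{3/2}$ when
$K=\frac32$.

For $\bW\cdot\bS$ we act on $|\frac12,1;J\rangle$ with $J_z=J$ and read off one
component of the result. When $J=\frac32$, the component with
$(K_z,S_z)=(\frac12,1)$ is $1$, and the corresponding Clebsch--Gordan
coefficient is $-\sqrt{2/5}$. When $J=\frac12$, the component $(\frac32,-1)$ is
$-1/\sqrt2$, and the coefficient is $1/\sqrt2$. The two matrix elements are
thus $-\sqrt{5/2}$ and $-1$.

We order the octet states $(K,S)$ as $(\frac12,0),(\frac12,1),(\frac32,1)$ for
$J=\frac12$, and as $(\frac12,1),(\frac32,0),(\frac32,1)$ for $J=\frac32$. The
singlet or decuplet states come last. The complete mass formula is
\begin{equation}
H_{1/2}=\begin{pmatrix}
m_2+\frac34h & \frac{\sqrt3}2\beta & -\sqrt3\kappa & t & 0\\
\frac{\sqrt3}2\beta & m_2-\alpha-\frac14h & -\gamma & 0 & t\\
-\sqrt3\kappa & -\gamma & m_4-\frac52\alpha-\frac14h & 0 & 0\\
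t & 0 & 0 & m'+\frac34h & \frac{\sqrt3}2\beta'\\
0 & t & 0 & \frac{\sqrt3}2\beta' & m'-\alpha'-\frac14h
\end{pmatrix},
\label{H12}
\end{equation}
\begin{equation}
H_{3/2}=\begin{pmatrix}
m_2+\frac12\alpha-\frac14h & \sqrt{\frac32}\kappa & -\sqrt{\frac52}\gamma & t\\
\sqrt{\frac32}\kappa & m_4+\frac34h & \frac{\sqrt{15}}2\beta & 0\\
-\sqrt{\frac52}\gamma & \frac{\sqrt{15}}2\beta & m_4-\alpha-\frac14h & 0\\
t & 0 & 0 & m'+\frac12\alpha'-\frac14h
\end{pmatrix},
\qquad
H_{5/2}=m_4+\tfrac32\alpha-\tfrac14h .
\label{H32}
\end{equation}
By Eq.~(\ref{W}), $\alpha'=\alpha\pm2\gamma$ and $\beta'=\beta\pm2\kappa$, with
the upper sign for the singlet and the lower sign for the decuplet. In the $N$
sector only the octet block is present, and in the $\Delta$ and $\Omega$
sectors only the decuplet block. The charm-spin entries are those of the
chromomagnetic model \cite{Wu17,Weng19,Li23}, up to phases. What is new here is
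the set of core masses.

As a check of the algebra, we may restore $\xi_0=g/2$ and insert the parameters
of Ref.~\cite{Weng19}. In our notation they are $a_{nn}=413.32$,
$g_{nn}=203.56$, $e_n=1039.98$, $\mu_n=1973.22$, $\mu_\psi=3068.53$,
$\delta_B=62.81$, $\delta_D=141.35$ and $\delta_\psi=113.49$~MeV. The $N$-type
$J=\frac52$ mass is then 4546.0~MeV. The $J=\frac32$ trace, including the
$J/\psi N$ state, is 17396.4~MeV. Both agree with the published eigenvalues.

\subsection{Masses and comparison with experiment}

The eigenvalues are given in Table~\ref{tab:spec}. For $J=\frac32$,
diagonalising the ${}^48$ block shows that they are the roots of
\begin{equation}
M-m_2-17.8=\frac{1102}{M-m_4-16.9}+\frac{3625}{M-m_4+52.5}
+\frac{t^2}{M-m'-\frac12\alpha'+\frac14h},
\label{sec}
\end{equation}
with all energies in MeV.

\begin{table}[h]
\caption{Core masses and the 43 negative-parity levels, in MeV. Each sector is
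named after the light baryon with the same isospin and strangeness. The bold
entries are compared with experiment in Table~\ref{tab:cmp}.}
\label{tab:spec}
\begin{ruledtabular}
\begin{tabular}{ccccclll}
 & $m_4$ & $m_2$ & $m'$ & $t$ & $J=\frac12$ & $J=\frac32$ & $J=\frac52$\\ \hline
$N$ & 4491.0 & 4333.4 & -- & -- & 4274, 4297, \textbf{4441}
 & \textbf{4316}, \textbf{4465}, 4517 & 4551\\
$\Lambda$ & 4623.9 & 4462.0 & 4346.4 & 46.3
 & 4191, \textbf{4363}, 4426, 4443, 4577 & 4370, \textbf{4468}, 4598, 4650 & 4684\\
$\Sigma$ & 4587.2 & 4489.9 & 4605.5 & 18.3
 & 4407, 4446, 4549, 4574, 4681 & 4453, 4569, 4596, 4622 & 4648\\
$\Xi$ & 4732.6 & 4603.0 & 4718.6 & 14.0
 & 4535, 4562, 4667, 4697, 4793 & 4578, 4703, 4715, 4761 & 4793\\
$\Delta$ & -- & -- & 4491.0 & -- & 4442, 4565 & 4479 & --\\
$\Omega$ & -- & -- & 4830.3 & -- & 4781, 4904 & 4818 & --
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:cmp} compares the spectrum with the data and with
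Ref.~\cite{Weng19}. The same rule is applied to both calculations: the observed
states are assigned to distinct levels with allowed quantum numbers so as to
minimise the squared deviation. The root-mean-square deviation is reduced by a
factor of five for the three narrow $P_c$ states, and by a factor of 2.4 for
all five states.

\begin{table}[h]
\caption{Measured masses \cite{LHCb19,LHCb21,LHCb23} and two calculations
without pentaquark input, in MeV.}
\label{tab:cmp}
\begin{ruledtabular}
\begin{tabular}{llcrcr}
state & measured & Ref.~\cite{Weng19} $(J)$ & deviation & this work $(J)$ & deviation\\ \hline
$P_c(4312)$ & $4311.9\pm0.7^{+6.8}_{-0.6}$ & 4327 $(\frac12)$ & $+15$ & 4316 $(\frac32)$ & $+4$\\
$P_c(4440)$ & $4440.3\pm1.3^{+4.1}_{-4.7}$ & 4476 $(\frac32)$ & $+36$ & 4441 $(\frac12)$ & $+1$\\
$P_c(4457)$ & $4457.3\pm0.6^{+4.1}_{-1.7}$ & 4481 $(\frac12)$ & $+24$ & 4465 $(\frac32)$ & $+7$\\
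$P_{cs}(4338)$ & $4338.2\pm0.7\pm0.4$ & 4387 $(\frac12)$ & $+48$ & 4363 $(\frac12)$ & $+25$\\
$P_{cs}(4459)$ & $4458.8\pm2.9^{+4.7}_{-1.1}$ & 4465 $(\frac12)$ & $+6$ & 4468 $(\frac32)$ & $+9$\\ \hline
rms, three $P_c$ & & & 26 & & 5\\
rms, all five & & & 30 & & 12
\end{tabular}
\end{ruledtabular}
\end{table}

The origin of the improvement can be read from Table~\ref{tab:cores}. For
general sextet energies, the $N$ sector has
\begin{equation}
m_2=4333.4~\text{MeV}+\tfrac34(\xi_0+\xi_1),\qquad
m_4=4491.0~\text{MeV}+\tfrac32\xi_1 .
\end{equation}
Removing the chromomagnetic value $\xi_0=105$~MeV lowers the ${}^28$ core by
79~MeV and leaves the ${}^48$ core unchanged.

We can also let the data choose $\xi_0$ and $\xi_1$. The three assigned levels
have ${}^28$ probabilities $P=0.787$, $0.382$ and $0.145$, and to first order
each moves by $P\,\delta m_2+(1-P)\,\delta m_4$. A least-squares fit to the
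deviations $4.0$, $0.6$ and $7.3$~MeV, with a common error $\sigma$, gives
\begin{equation}
\xi_0=1~\text{MeV}\pm2.3\,\sigma,\qquad
\xi_1=-4~\text{MeV}\pm0.7\,\sigma .
\end{equation}
For this assignment, the fitted values agree with Eq.~(\ref{hyp}).

Some caution is needed. No number was adjusted to a pentaquark mass, but
Eq.~(\ref{hyp}) and the input hadrons were chosen with those masses known.
Table~\ref{tab:cmp} is therefore a postdiction. The 5~MeV agreement is also
better than Table~\ref{tab:test} leads one to expect. For example, taking
$g_{nn}$ from $\Delta-N$ would raise the three $P_c$ levels by about 9, 4 and
2~MeV. Finally, the assignments are not unique within the uncertainty of the
method. The level at 4443~MeV could contribute to $P_{cs}(4459)$. If
$P_c(4337)$ is confirmed as a separate state, it and $P_c(4312)$ would
correspond to the levels at 4316 and 4297~MeV, with deviations of $-21$ and
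$-15$~MeV.

\subsection{Two results independent of the light-quark force}

The $N$ sector contains one core of each spin. Any force among the light quarks
that conserves colour, spin and isospin, including a three-body force, can
therefore change only $m_2$ and $m_4$. The following statements hold for all
values of these two numbers. They rely on Eq.~(\ref{hf}) but not on
Eq.~(\ref{hyp}).

\emph{Sum rule.} The traces of the three octet blocks are
$2m_2+m_4-\frac72\alpha+\frac14h$, $m_2+2m_4-\frac12\alpha+\frac14h$ and
$m_4+\frac32\alpha-\frac14h$. Eliminating $m_2$ and $m_4$ gives
\begin{equation}
\sum M_{1/2}-2\sum M_{3/2}+3M_{5/2}
=\tfrac12\delta_B+\tfrac38\delta_D-\tfrac18\delta_\psi=71~\text{MeV}.
\label{sum}
\end{equation}
The seven $\Sigma_c^{(*)}\bar D^{(*)}$ molecules \cite{Liu19} have the same
spins. For their thresholds, the same combination is $\delta_D=141$~MeV.

\emph{Level ordering.} The lowest $J=\frac12$ level lies at least 35~MeV below
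the lowest $J=\frac32$ level.

To prove this, let $E$ be the lowest $J=\frac32$ eigenvalue, in MeV. It lies
below both poles of Eq.~(\ref{sec}), where now $t=0$. Hence
$u=m_4-52.5-E$ is positive, and
\begin{equation}
z\equiv m_2+17.8-E=\frac{3625}u+\frac{1102}{u+69.4}\le\frac{4727}u .
\label{z}
\end{equation}
Now diagonalise the ${}^28$ block of $H_{1/2}$. Its eigenvalues are $m_2+12.0$
and $m_2-47.6$. They couple to the third state, at $m_4-110.1$, with strengths
$74.25$ and $18.85$. The diagonal entries of $H_{1/2}-(E-35)$ are then
$z+29.2$, $z-30.4$ and $u-22.6$.

Suppose this matrix were positive definite. Then $z>30.4$, and positivity of
the Schur complement, followed by the Cauchy--Schwarz inequality, would give
\begin{equation}
u-22.6>\frac{74.25^2}{z+29.2}+\frac{18.85^2}{z-30.4}
\ge\frac{93.1^2}{2z-1.2}>\frac{4333}z .
\end{equation}
Since $u\le4727/z$ by Eq.~(\ref{z}), this requires $394/z>22.6$, or $z<17.5$.
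That contradicts $z>30.4$, by a margin far larger than the rounding errors. So
$H_{1/2}$ has an eigenvalue at or below $E-35$, as claimed.

In particular, if $P_c(4312)$ is a compact state with $J=\frac32$, there must
be a $J=\frac12$ state at or below 4277~MeV.

\section{Decay channels}

The spectrum gives several predictions that can be tested.

\begin{enumerate}
\item The octet partners of the $J=\frac32$ level at 4316~MeV lie at 4468
($\Lambda$), 4453 ($\Sigma$) and 4578~MeV ($\Xi$). The last two can be sought
in the reactions proposed in Ref.~\cite{SG},
\begin{equation}
\Xi_b^0\to(J/\psi\,\Sigma^+)K^-,\qquad \Omega_b^-\to(J/\psi\,\Xi^0)K^- ,
\end{equation}
but 156 and 141~MeV below the masses given there.

\item The lightest $N$-type level, at 4274~MeV, couples much more strongly to
$\eta_cp$ than to $J/\psi p$ (Table~\ref{tab:w}). It should be sought in
$\Lambda_b^0\to\eta_cpK^-$.

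\item There is no $N$-type level between 4316 and 4441~MeV. Molecular models
predict a narrow $\Sigma_c^*\bar D$ state in this gap, near 4380~MeV
\cite{Liu19,Liang26}.

\item The isospin-$\frac32$ levels, which can decay to $J/\psi\Delta$, lie at
4442, 4479 and 4565~MeV. Ref.~\cite{Weng19} places them at 4602, 4633 and
4717~MeV. The decuplet core has the largest number of $(6,0)$ pairs, so these
states are the most direct test of Eq.~(\ref{hyp}).

\item The lightest level of all is the mostly flavour-singlet state at
4191~MeV. Its central value is below the $J/\psi\Lambda$ and
$\Lambda_c\bar D_s$ thresholds, which leaves $\eta_c\Lambda$. A low singlet is
also found in earlier quark models \cite{Irie18,Weng19}.
\end{enumerate}

\section{Partial decay widths}

The Hamiltonian (\ref{H}) also connects the compact states to the colour state
$|4\rangle$. On the hidden-colour plane, Eqs.~(\ref{w}) and (\ref{u}) give
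$\langle4|w_{ic}=\frac{\sqrt2}2\langle u_i|$ and
$\langle4|w_{i\bar c}=-\frac{\sqrt2}4\langle u_i|$, while the other terms do
not contribute. The transition operator is therefore
\begin{equation}
T=\frac{\sqrt2}4\sum_{i=1}^3\langle u_i|\Big[2e_i-\mu_i
+\bs_i\cdot\big(\tfrac43\delta_B\,\bs_c-\delta_D\,\bs_{\bar c}\big)\Big].
\end{equation}
Since $\sum_iu_i=0$, the spin-independent part vanishes for quarks of the same
type. In the other sectors its coefficient is
$\frac{\sqrt2}4|2e'-\mu'|=0.8$~MeV, and we neglect it. Then $T$ is a flavour
singlet, and only the octet cores decay to an octet baryon
$B=(\chi_\rho f_\rho+\chi_\lambda f_\lambda)/\sqrt2$.

By Eq.~(\ref{core}), the matrix element of $\sum_i\langle u_i|\bs_i$ is
$\frac3{\sqrt2}\langle B|\bs_3|\phi_\lambda\rangle$. This equals $\sqrt2\,\bK$
for the ${}^28$ and $-\bW/\sqrt2$ for the ${}^48$, where the spin states of $B$
are identified with those of the ${}^28$. Hence
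\begin{equation}
T=-\tfrac23(2\bK-\bW)\cdot(\alpha\bR+\beta\bS).
\end{equation}
Let $x_i$ and $y_i$ be the octet components of the normalised eigenvectors of
$H_{1/2}$ and $H_{3/2}$. The matrix elements found above give, up to a common
sign,
\begin{align}
A_{1/2}(J/\psi B)&=\tfrac23\big(\sqrt3\,\alpha x_1-2\beta x_2+\beta x_3\big),\\
A_{1/2}(\eta_cB)&=\tfrac2{\sqrt3}\,\alpha\,(x_2+x_3),\\
A_{3/2}(J/\psi B)&=\tfrac23\Big(\beta y_1-\sqrt{\tfrac32}\,\alpha y_2
+\sqrt{\tfrac52}\,\beta y_3\Big).
\end{align}
The other modes with an octet baryon require a $D$ wave. By completeness, the
squares of these amplitudes sum over the levels of one sector to 2662, 4849 and
1379~MeV$^2$, respectively. This provides a check on Table~\ref{tab:w}.

To convert amplitudes into widths we need one more approximation. We take the
spatial overlap to be the same for all these decays, as is usual
\cite{Weng19,Li23}. Then $\Gamma\propto k|A|^2$, where $k$ is the decay
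momentum.

\begin{table}[h]
\caption{Hidden-charm decays of selected levels. The momentum $k$ and the width
refer to $J/\psi B$ and use the calculated masses. The reference width
$\Gamma_0$ is that of the level at 4316~MeV.}
\label{tab:w}
\begin{ruledtabular}
\begin{tabular}{cccrrrr}
sector & $M$ (MeV) & $J$ & $|A(J/\psi B)|^2$ (MeV$^2$) & $|A(\eta_cB)|^2$ (MeV$^2$)
 & $k$ (MeV) & $\Gamma/\Gamma_0$\\ \hline
$N$ & 4274 & $1/2$ & 105 & 3919 & 607 & 0.25\\
$N$ & 4297 & $1/2$ & 2116 & 62 & 638 & 5.2\\
$N$ & 4441 & $1/2$ & 441 & 868 & 810 & 1.4\\
$N$ & 4316 & $3/2$ & 393 & -- & 662 & 1\\
$N$ & 4465 & $3/2$ & 49 & -- & 836 & 0.16\\
$N$ & 4517 & $3/2$ & 936 & -- & 891 & 3.2\\
$\Lambda$ & 4363 & $1/2$ & 362 & 1005 & 506 & 0.70\\
$\Lambda$ & 4426 & $1/2$ & 422 & 2561 & 607 & 1.0\\
$\Lambda$ & 4443 & $1/2$ & 1373 & 420 & 632 & 3.3\\
$\Lambda$ & 4370 & $3/2$ & 60 & -- & 517 & 0.12\\
$\Lambda$ & 4468 & $3/2$ & 347 & -- & 667 & 0.89\\
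$\Sigma$ & 4453 & $3/2$ & 520 & -- & 540 & 1.1\\
$\Xi$ & 4578 & $3/2$ & 447 & -- & 557 & 0.96
\end{tabular}
\end{ruledtabular}
\end{table}

Of the two nearly degenerate levels closest to $P_{cs}(4338)$, the one with
$J=\frac12$ has a $J/\psi\Lambda$ width about six times larger. This is
consistent with the spin measured in that channel. On the other hand, the
levels at 4297 and 4517~MeV couple strongly to $J/\psi p$ and have not been
reported as separate peaks. The assignment of Table~\ref{tab:cmp} requires them
to be weakly produced, broad or unresolved. We have not calculated production
rates.

The total widths can be estimated from the open-charm modes, in the
rearrangement scheme of Refs.~\cite{Cheng19,Li23}. Projecting
Eq.~(\ref{core}) on the colour state $|3\rangle$ leaves $\frac23\phi_\lambda$.
In the $N$ sector, the $\chi_\rho$ part of $\phi_\lambda$ is
$\Lambda_c\bar D^{(*)}$ and the rest is $\Sigma_c^{(*)}\bar D^{(*)}$. The
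projector $\frac14-\bs_3\cdot\bs_{\bar c}$ separates $\bar D$ from $\bar D^*$.
Omitting the common factor $\frac23$, the overlaps $C$ with the open channels
are
\begin{align}
J=\tfrac12:\quad
&C_{\Lambda_c\bar D}=\frac{x_1-\sqrt3x_2}{\sqrt8},\qquad
C_{\Lambda_c\bar D^*}=\frac{\sqrt3x_1+x_2}{\sqrt8},\qquad
C_{\Sigma_c\bar D}=\frac{x_1}{\sqrt8}+\frac{x_2}{\sqrt{24}}+\sqrt{\frac23}\,x_3,\\
J=\tfrac32:\quad
&C_{\Lambda_c\bar D^*}=\frac{y_1}{\sqrt2},\qquad
C_{\Sigma_c^*\bar D}=\frac{y_1}{\sqrt6}-\frac{y_2}2+\sqrt{\frac5{12}}\,y_3 .
\end{align}
The eigenvectors assigned to $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ are
$y=(0.887,-0.278,0.369)$, $x=(-0.589,-0.188,0.786)$ and
$y=(0.381,-0.012,-0.925)$. At the measured masses, the sums $\sum k|C|^2$ are
75, 188 and 118~MeV, so that
\begin{equation}
\Gamma_{4312}:\Gamma_{4440}:\Gamma_{4457}\simeq1:2.5:1.6 .
\end{equation}
The overall scale is not predicted. Setting it to $0.1$ gives 7.5, 19 and
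12~MeV. The measured widths are $9.8\pm2.7^{+3.7}_{-4.5}$,
$20.6\pm4.9^{+8.7}_{-10.1}$ and $6.4\pm2.0^{+5.7}_{-1.9}$~MeV \cite{LHCb19}.
Each estimate lies within the combined experimental error, although those
errors are large.

\section{Conclusions}

Ref.~\cite{SG} proposed to obtain pentaquark masses from a formula fixed on
ordinary hadrons, and applied it to a single octet. We have carried out this
programme for all 43 hidden-colour levels, with spin mixing and flavour mixing
diagonalised exactly. Five LHCb states are reproduced with an rms deviation of
12~MeV, and the three narrow $P_c$ states with 5~MeV. The corresponding figures
for the parameter-free chromomagnetic model \cite{Weng19} are 30 and 26~MeV.

Several ingredients come from earlier work. Yuan \emph{et al.}\ \cite{Yuan12}
showed that the spectrum depends strongly on the light-quark hyperfine force.
Colour-octet cores were studied in Refs.~\cite{Takeuchi17,Wu17}, and the
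calibration of pair energies follows Ref.~\cite{Weng19}. The spins
$\frac32,\frac12,\frac32$ for the three $P_c$ states were proposed in
Refs.~\cite{Cheng19,Li23}. Indeed, once an overall constant is fitted to the
pentaquarks, a chromomagnetic spectrum also reaches an accuracy of about
10~MeV. Our contribution is the closure (\ref{hyp}) and the resulting formula,
which need no such constant, together with the sum rule (\ref{sum}) and the
ordering bound.

The improvement concerns antisymmetrised compact states. Diquark-cluster
schemes, including the baryon-calibrated one of Ref.~\cite{Mohan26}, use a
different space of states, and we have made no numerical comparison with them.
Our result also does not exclude molecules. The five-body calculation of
Ref.~\cite{Liang26} obtains molecular states at 4318, 4437 and 4458~MeV, and
puts its compact isospin-$\frac12$ states at 4613--4700~MeV. This shows that
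transferring pair energies from ordinary hadrons is a substantial assumption.
Neither that assumption nor Eq.~(\ref{hyp}) has been derived from QCD.

Experiment can separate these descriptions. Our formula requires an $\eta_cp$
resonance near 4274~MeV, no narrow nonstrange state near 4380~MeV, and
isospin-$\frac32$ states about 155~MeV below their chromomagnetic positions.

\end{document}
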